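\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathfrak{C}}

\begin{document}

\title{Optimal bounds for the crystal isomorphisms between Uglov multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex of rank $n$ in a highest weight $\mathcal{U}_v(\widehat{\mathfrak{sl}}_e)$-crystal of level $\ell$ is labelled by one Uglov multipartition for each multicharge. Jacon and Lecouvey described the bijections between these labels and gave a bound of order $n^{\ell-1}$ for their number. We determine the exact rank at which an elementary bijection can become nontrivial. We then show that the maximal number of labels has order $n^{(\ell-1)/2}$. In each chamber of multicharges it is asymptotic to $\bigl(4n/(e(\ell-1))\bigr)^{(\ell-1)/2}$, for all $e,\ell\geq2$ and all highest weights.
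\end{abstract}

\section{Introduction}

Fix integers $e,\ell\geq 2$ and a dominant weight $\Lambda=\sum_i m_i\Lambda_i$ of level $\ell$ for $\mathcal{U}_v(\widehat{\mathfrak{sl}}_e)$. Each multicharge $\underline{s}\in\Z^\ell$ with $\Lambda=\sum_c\Lambda_{s_c}$ gives a labelling of the crystal $B(\Lambda)$ by Uglov multipartitions. The vertices of rank $n$ index the simple modules of an Ariki-Koike algebra at a primitive $e$-th root of unity \cite{GJ}. Such a module therefore has one label for each multicharge.

Jacon and Lecouvey \cite{JL} showed that one passes from one label to another by rotations and combinatorial $R$-matrices. They called the set $\CC(b)$ of all labels of a vertex $b$ its isomorphism class. In \cite[Theorem 5.4.2]{JL} they bounded its cardinality by $\ell!\prod_j(p_j+1)$, where each of the $\ell-1$ integers $p_j$ is about $n/e$. This rests on the fact that the labels stabilize, and become Kleshchev multipartitions, when the charges differ by at least $n$.

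\noindent These isomorphisms have since been extended to the whole Fock space \cite{G2}, identified with wall crossing maps \cite{JL2}, and used to characterize Uglov multipartitions \cite{J1}. The conditions for stabilization that we know of remain linear in $n$, see \cite[\S5]{G1}, \cite{J1} and \cite[\S2.2]{J2}. We know of no later improvement of the bound on $\CC(b)$.

Our purpose is to obtain the optimal form of both statements. Consider the isomorphism which exchanges two adjacent charges differing by $m$, and put $K=\lfloor m/e\rfloor$. We prove that the smallest rank in which it can do more than exchange two partitions is exactly
\[
N(m)=m+1+\Bigl\lfloor \frac{(K+1)^2}{4}\Bigr\rfloor+(e-1)\Bigl\lfloor \frac{K^2}{4}\Bigr\rfloor .
\]
In particular, Uglov and Kleshchev multipartitions agree as soon as the charges differ by $2\sqrt{en}$.

\noindent Next, call \emph{chamber} a set of multicharges obtained by prescribing the residues of the charges and their order. There are $\ell!\,\nu(\Lambda)$ chambers, where $\nu(\Lambda)=\ell!/\prod_i m_i!$. Let $\CC_\K(b)$ be the set of labels of $b$ in the chamber $\K$. We prove that
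\[
\card \CC_\K(b)\leq\Bigl(2\sqrt{\frac{n}{e(\ell-1)}}+\ell+4\Bigr)^{\ell-1},
\]
and that this bound is attained up to a factor $1+o(1)$ as $n\to\infty$, for every $e$, $\ell$, $\Lambda$ and $\K$. The largest isomorphism class in rank $n$ thus has order $n^{(\ell-1)/2}$. Its asymptotic size is determined exactly when $\Lambda=\ell\Lambda_i$, and up to the factor $\nu(\Lambda)$ in general.

Our starting point is the embedding argument of \cite[\S4]{JL}. We apply it to the periodic extension of a multipartition, familiar from cylindric multipartitions \cite{FLOTW}, and combine it with Greene's theorem. This is close in spirit to the frank words of \cite{LS}. To recognize Kleshchev multipartitions we use Littelmann's criterion, following Ariki, Kreiman and Tsuchioka \cite{AKT}.

\bigskip

Section 2 contains the background and the embedding. Section 3 determines $N(m)$. The upper bound is proved in Section 4 and its optimality in Section 5. Throughout, $d=\ell-1$.

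\section{Crystals in type $A_{e-1}^{(1)}$}

We first describe the crystals and their isomorphisms in terms of abaci.

\subsection{Background on Uglov multipartitions}

The \emph{abacus} of a partition $\lambda$ with charge $s$ is the set $X=\{\lambda_k-k+1+s\mid k\geq1\}$. Its elements are \emph{beads}, the other integers are \emph{holes}, and the classes modulo $e$ are \emph{runners}. We write $\rk X=|\lambda|$. The last bead is $s+\lambda_1$. If $\lambda$ has $r$ nonzero parts, the first hole is $s-r+1$. The partition is $e$-regular if and only if consecutive holes are at distance at most $e$.

A multipartition with multicharge $(s_1,\dots,s_\ell)$ is a tuple of abaci $(X_1,\dots,X_\ell)$. We extend it to all $c\in\Z$ by $X_{c+\ell}=X_c+e$ and $s_{c+\ell}=s_c+e$. Fix $x\equiv i \pmod e$ and read the $X_c$ by decreasing $c$. Write $A$ when $X_c$ contains $x$ but not $x+1$, and $R$ when it contains $x+1$ but not $x$. This gives the $i$-signature. Cancel the factors $RA$ repeatedly. The operator $\widetilde f_i$ moves $x$ to $x+1$ in the abacus giving the rightmost remaining $A$, and acts accordingly on its translates. The Uglov multipartitions form the connected component of the empty multipartition.

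This is the crystal $B_e^{\underline s}(\Lambda^-)$ of \cite{JL}. The other convention of \cite{JL} is obtained by conjugating the partitions and changing the signs of the charges, which does not affect our results.

Let $Y$ be an abacus, and let $X$ be an abacus or a finite set. Run through the beads $x$ of $X$ from left to right, and match $x$ with the first bead $y\geq x$ of $Y$ not yet matched. (Beads to the left of all holes of $Y$ are matched with themselves.) If this is always possible, we say that $X$ can \emph{cross} $Y$. The crossing replaces $X$ by the set $X'$ of matched beads of $Y$, and $Y$ by $Y'=(Y\setminus X')\cup X$. It has the following immediate properties.

\begin{itemize}
\item[(C1)] If $X$ is finite and $f:X\to Y$ is injective with $f(x)\geq x$, then $X$ can cross $Y$, and $X'$ is termwise at most $f(X)$. (An abacus is handled by discarding a common part $\Z_{\leq\alpha}$ from $X$ and $Y$.)
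\item[(C2)] Each integer belongs to as many of $X',Y'$ as of $X,Y$. The beads of $X$ and the holes of $Y$ move weakly to the right. Nothing changes to the left of the first hole of $Y$, and $X'=X$ if and only if $X\subset Y$.
\end{itemize}

A \emph{column} is a finite set read as a decreasing word. For columns, a crossing is a jeu de taquin, so the words $XY$ and $Y'X'$ are Knuth equivalent \cite[Appendix A.5]{Fu}.

\begin{theorem}[{\cite[Propositions 5.2.1, 5.2.2]{JL}, see also \cite[\S2.3]{J2}}]\label{thJL}
The crystal isomorphism from $\underline s$ to $(s_2,\dots,s_\ell,s_1+e)$ is the rotation $(X_1,\dots,X_\ell)\mapsto(X_2,\dots,X_\ell,X_1+e)$. If $s_c\geq s_{c+1}$, the isomorphism exchanging $s_c$ and $s_{c+1}$ replaces $(X_c,X_{c+1})=(Y,X)$ by $(X',Y')$.
\end{theorem}

The rule in \cite{JL} has a further clause for beads that cannot be matched. By Corollary \ref{corpaths}(c), it is never needed for Uglov multipartitions.

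\subsection{Embedding of the periodic sequence in a word}

We use two classical facts \cite{LLT}. By Greene's theorem, the largest total length of $k$ disjoint weakly increasing subwords of a word is the sum of the first $k$ rows of its Schensted shape. This shape is preserved by the type $A$ crystal operators $f_x$ on words.

\begin{proposition}\label{proppaths}
Consider an Uglov multipartition of rank $n$, an index $c$ and $p\geq0$. Put $s=s_c$, take $\alpha$ sufficiently negative and discard all beads $\leq\alpha$. There is an abacus $C\supset\Z_{\leq s-n}$ of charge $s$ such that the word
\[
w=X_cX_{c-1}\cdots X_{c-p}\,C
\]
has $s-\alpha$ disjoint weakly increasing subwords with the following properties. Each of them meets every column of charge $\geq s$, and together they cover every column of charge $\leq s$.
\end{proposition}

\begin{proof}
Put $k=s-\alpha$. The assertion says that the $k$-th Greene invariant of $w$ takes its largest possible value $\sum\min(k,h)$, the sum being over the heights $h$ of the columns. For the empty multipartition, take $C=\Z_{\leq s}$ and constant subwords.

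Now apply $\widetilde f_i$ to the multipartition. First replace $x$ by $x+1$ in $C$ whenever $x\equiv i$, $x\in C$ and $x+1\notin C$. The subwords remain weakly increasing, since $C$ is the last column. The first hole of $C$ decreases by at most one.

For each $x\equiv i$, the signature of the new word in the letters $x,x+1$ is a factor of the $i$-signature, possibly followed by one $R$. The rightmost uncancelled $A$ of a signature keeps this property in every factor containing it. Hence each change made by $\widetilde f_i$ in $X_c,\dots,X_{c-p}$ is the action of some $f_x$ on the word. These operators involve disjoint pairs of letters, and they preserve the Greene invariants.
\end{proof}

\begin{corollary}\label{corpaths}
Consider an Uglov multipartition and $c\in\Z$.
\begin{enumerate}
\item[(a)] The abacus $X_c$ is $e$-regular.
\item[(b)] If $c'<c$ and $s_{c'}\leq s_c$, the first hole of $X_{c'}$ is at most that of $X_c$.
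\item[(c)] Let $c>c_1>\dots>c_k$ with all $s_{c_i}\geq s_c$. For each $x\in X_c$ there are $y_i\in X_{c_i}$ with $x\leq y_1\leq\dots\leq y_k$. Moreover $X_c$ can cross $X_{c_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each subword starts in $X_c$, and each bead of $X_c$ starts one. This gives (b) and (c).

For (a), suppose that a hole $h$ of $X_c$ is followed by $e$ beads. Choose $T\geq1$ with $h-Te\leq s-n$, and take $p=T\ell$. The intervals $(h-te,h-te+e]\subset X_{c-t\ell}$ for $1\leq t\leq T$, followed by $(\alpha,h-Te]\subset C$, form a strictly decreasing subword. Its $h-\alpha$ letters therefore lie on distinct increasing subwords. These start at distinct beads of $X_c$ in $(\alpha,h]$, which is impossible because $h$ is a hole.
\end{proof}

\subsection{Background on Kleshchev multipartitions}

Realize $B(\Lambda_\kappa)$ on $e$-regular partitions. The Kleshchev multipartitions of type $(\kappa_1,\dots,\kappa_\ell)$ form the component of the empty multipartition in $B(\Lambda_{\kappa_1})\otimes\dots\otimes B(\Lambda_{\kappa_\ell})$, in Kashiwara's convention.

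The affine Weyl group $W$ acts on $\Z$, its generator $\sigma_i$ exchanging $x$ and $x+1$ for all $x\equiv i$. The abaci $w(\Z_{\leq s})$ are the $e$-cores of charge $s$, and they are the extremal vertices. Each $b\in B(\Lambda_\kappa)$ is a Lakshmibai-Seshadri path, whose directions form a decreasing chain of cosets in the Bruhat order. Let $\iota(b)\geq\phi(b)$ be the minimal representatives of the first and last directions. We need three facts.

\begin{itemize}
\item[(L1)] The vertex $b_1\otimes\dots\otimes b_\ell$ is Kleshchev if and only if the directions of $b_1,\dots,b_\ell$, in this order, lift to a weakly decreasing chain in $W$ (\cite[Theorem 10.1]{Li}, see also \cite{AKT}). This holds in particular if $\phi(b_c)\geq\iota(b_{c+1})$ for all $c$.
\item[(L2)] If $b=\widetilde f_{i_1}^{a_1}\cdots\widetilde f_{i_k}^{a_k}\emptyset$, then $\iota(b)$ is the product of a subword of $\sigma_{i_1}\cdots\sigma_{i_k}$ (Littelmann, see \cite[\S\S5--6]{AKT}).
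\item[(L3)] If the $e$-core of $b$ is $w(\Z_{\leq s})$, with $w$ minimal, then $\phi(b)\geq w$.
\end{itemize}

Let us justify (L3). The weight of $b$ lies in $w\Lambda_s-\mathbb N\delta$. The corresponding weight spaces of the basic module are generated from the extremal vector of weight $w\Lambda_s$ by the negative imaginary root vectors (apply $w$ to \cite[Proposition 12.13]{Kac}). They are thus contained in the opposite Demazure module attached to $w$. By a theorem of Kashiwara and Sagaki, the crystal of that module is $\{b\mid\phi(b)\geq w\}$ \cite[\S6]{AKT}.

\section{Stabilization of the crystal isomorphisms}

We now determine when a crossing can be nontrivial.

\subsection{The exact threshold}

Put $\psi(K)=\lfloor (K+1)^2/4\rfloor+(e-1)\lfloor K^2/4\rfloor$, so that $N(m)=m+1+\psi(\lfloor m/e\rfloor)$. Note that $\psi(K)\geq e(K^2-1)/4$.

\begin{lemma}\label{lemsize}
Let $Y$ be the abacus of an $e$-regular partition with $r$ parts. Suppose that $Y$ has $K+1$ beads to the right of its first hole, at mutual distances at least $e$. Then $\rk Y\geq r+\psi(K)$.
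\end{lemma}

\begin{proof}
Translate $Y$ so that its first hole is $0$. Then $Y\cup\{0\}$ has rank $\rk Y-r$. Counting nodes by diagonals, the rank of an abacus is
\[
\sum_{y\in\Z}\min\bigl(\card\{\text{holes}\leq y\},\ \card\{\text{beads}>y\}\bigr).
\]
Take $y=te+p$ with $0\leq t\leq K$ and $0\leq p<e$. By regularity, $Y\cup\{0\}$ has at least $t$ holes $\leq y$. It has at least $K-t$ beads $>y$, and at least $K+1-t$ if $p=0$. We conclude with $\sum_{t=0}^K\min(t,K-t)=\lfloor K^2/4\rfloor$.
\end{proof}

\begin{theorem}\label{ththreshold}
Suppose $|s_c-s_{c+1}|=m$. On the Uglov multipartitions of rank less than $N(m)$, the isomorphism exchanging $s_c$ and $s_{c+1}$ simply exchanges the two partitions. For all $e,\ell\geq2$ and $m\geq0$, there is a multicharge for which this fails in rank $N(m)$.
\end{theorem}

\begin{proof}
Passing to the inverse and translating, we may assume that $Y=X_c$ has charge $m$ and $X=X_{c+1}$ has charge $0$. Let $r$ be the number of parts of $Y$ and $K=\lfloor m/e\rfloor$. If the crossing is nontrivial, there is $z\in X\setminus Y$. Then $\rk X\geq z\geq m+1-r$.

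Corollary \ref{corpaths}(c) gives $z\leq y_0\leq\dots\leq y_K$ with $y_t\in Y-te$. The beads $y_t+te$ of $Y$ satisfy the hypothesis of Lemma \ref{lemsize}. Hence $\rk X+\rk Y\geq N(m)$.

For the converse, put
\[
Y_0=\Z_{<0}\cup\{1,1+e,\dots,1+Ke\}\cup\{x\mid 0<x<e\lceil K/2\rceil,\ x\not\equiv0\}.
\]
This is an $e$-core with $r=K+1+(e-2)\lceil K/2\rceil\leq m+1$ parts. Counting the holes to the left of each bead gives
\[
\rk Y_0=r+\tfrac12K(K+1)+(e-2)\lfloor K^2/4\rfloor=r+\psi(K).
\]
Put $z=m+1-r$, $Y=Y_0+z$ and $X=\Z_{<0}\cup\{z\}$. The charges are $m$ and $0$, the total rank is $N(m)$, and $z\in X\setminus Y$.

It remains to see that $(Y,X)$ is Uglov. Choose $w\in W$ sending $(m-e,m]$ to the last beads of the runners of $Y$, with $w(Ke)=z+1+Ke$. Then $Y=w(\Z_{\leq m})$ and $w(0)=z+1$. Following the point $0$ through a reduced word of $w$, we find the subword $\sigma_{z-1}\cdots\sigma_0$. Since $X=\widetilde f_{z-1}\cdots\widetilde f_0\emptyset$, (L1) and (L2) show that $Y\otimes X$ is Kleshchev. Thus $(Y,X-pe)$ is Uglov for large $p$.

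For $p\geq1$ we have $X-pe\subset Y$. A crossing and a rotation therefore send $(Y,X-pe)$ to $(Y,X-(p-1)e)$. Hence $(Y,X)$ is Uglov. If $\ell>2$, add empty partitions with very negative charges.
\end{proof}

\begin{example}
For $e=2$ we have $N(4)=8$. The isomorphism from $(4,0)$ to $(0,4)$ is the exchange in ranks at most $7$. It sends $((3,2,1),(2))$ to $((3),(3,2))$.
\end{example}

Observe that $N(m)>m^2/(4e)$. This is clear if $K=0$. Otherwise $m^2/(4e)<e(K+1)^2/4\leq e(K^2-1)/4+m$. So in rank $n$ every crossing with $m\geq2\sqrt{en}$ is trivial.

\subsection{Chambers and sweeps}\label{subsweeps}

Fix a vertex $b$ of rank $n$ and a chamber. The chamber is given by a permutation $\pi$ and a \emph{type} $\kappa\in(\Z/e\Z)^\ell$. It consists of the multicharges for which the numbers $u_j=s_{\pi(j)}$ satisfy $u_1\geq\dots\geq u_\ell$ and $u_j\equiv\kappa_j$. Write $Y_j=X_{\pi(j)}$ for the abaci of the label of $b$. The label depends only on the \emph{gaps} $g_j=u_j-u_{j+1}$, $1\leq j\leq d$. If all gaps are very large, the signature rule is the tensor product rule. Then $Y_1\otimes\dots\otimes Y_\ell$ is the Kleshchev label of $b$ of type $\kappa$, whatever $\pi$ is.

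To add $e$ to the charges of a set $S$ of components, move them to the front of the tuple, apply $\card S$ rotations, and move them leftwards back to their places. Each member of $S$ passes each nonmember once, and no other exchange occurs. Taking $S=\{Y_{i+1},\dots,Y_\ell\}$ lowers $g_i$ by $e$. Theorem \ref{ththreshold} then gives the following.

\begin{corollary}\label{corstable}
As long as $g_j\geq2\sqrt{en}$, the partitions of $Y_1,\dots,Y_j$ do not depend on $g_j,\dots,g_d$, and those of $Y_{j+1},\dots,Y_\ell$ do not depend on $g_1,\dots,g_j$. If all gaps are at least $2\sqrt{en}$, then $Y_1\otimes\dots\otimes Y_\ell$ is the Kleshchev label of $b$.
\end{corollary}

Consider the following cycle of operations on a set $X$ and abaci $Y_1,\dots,Y_j$, called the \emph{medium}. The set $X$ crosses the $j$ abaci in a fixed order, all sets being updated after each crossing. Then $X$ is \emph{shifted} to $X+e$. A \emph{sweep} is a finite initial part of the repetition of this cycle, and a \emph{period} is any run of $j+1$ consecutive operations. We always start with $X$ so far to the left that as many initial crossings as we wish are trivial. The \emph{displacement} of a bead of $X$ is the distance it has moved, not counting the shifts.

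Taking $S=\{Y_{j+1}\}$ above, we see that any label in the chamber is obtained from the Kleshchev label in $d$ \emph{stages}. In stage $j$, the abacus $Y_{j+1}$ sweeps the medium $Y_1,\dots,Y_j$ until its charge is $u_{j+1}$. The later components are still far away and play no role. Raising $u_{j+1}$ by $e$ prolongs this sweep by one period.

\section{An upper bound for the isomorphism class}

We show that all labels occur in a bounded region of gaps, and estimate its volume.

\subsection{A volume inequality}

For $M_1\geq\dots\geq M_d>0$, let $\Omega(M)$ be the set of $g\in\mathbb R_{\geq0}^d$ such that, for every $j$, some $i\leq j$ satisfies $g_i+\dots+g_j\leq M_i$. Let $V(M_1,\dots,M_d)$ be its volume.

\begin{lemma}\label{lemvolume}
We have $V(M_1,\dots,M_d)\leq\bigl((M_1^2+\dots+M_d^2)/d\bigr)^{d/2}$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Put $Q=M_3^2+\dots+M_d^2$ and
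\[
f(\rho)=\Bigl(\frac{\rho^2+Q}{d-1}\Bigr)^{(d-1)/2},\qquad F(\rho)=\Bigl(\frac{\rho^2+M_2^2+Q}{d}\Bigr)^{d/2}.
\]
Integrating over $\rho=M_1-g_1$ gives
\[
V(M_1,\dots,M_d)=\int_0^{M_1}V(\max(\rho,M_2),M_3,\dots,M_d)\,d\rho\leq M_2f(M_2)+\int_{M_2}^{M_1}f .
\]
The inequality of arithmetic and geometric means gives $M_2f(M_2)\leq F(M_2)$. So it suffices to prove $f(\rho)\leq F'(\rho)$ for $\rho\geq M_2$.

By homogeneity, assume $\rho^2+Q=d-1$, and write $M_2^2=1-t$. We need $\rho^2(1-t/d)^{d-2}\geq1$. This is clear if $t\leq0$. Otherwise put $v=(d-2)t\in[0,d-2]$. Since $Q\leq(d-2)M_2^2$, we have $\rho^2\geq1+v$. By Bernoulli's inequality,
\[
\rho^2(1-t/d)^{d-2}\geq(1+v)(1-v/d)\geq1 .
\]
\end{proof}

\subsection{The number of labels in a chamber}

Keep the notation of \S\ref{subsweeps}. Let $n_i$ and $r_i$ be the rank and the number of parts of the $i$-th component of the Kleshchev label. Let $a_j$ be the largest part occurring in $Y_{j+1},\dots,Y_\ell$, over all multicharges of the chamber with $g_j\geq2\sqrt{en}$.

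\begin{lemma}\label{lemar}
We have $r_k\leq r_i+e$ for $i\leq k$, and $a_j+r_i\leq2\sqrt{en_i}+3e$ for $i\leq j\leq d$.
\end{lemma}

\begin{proof}
Let $i<k$ and take all gaps very large. Apply Corollary \ref{corpaths}(b) to $Y_k$ and to the translate $Y_i-te$ whose charge lies in $(u_k-e,u_k]$. This gives the first inequality.

By Corollary \ref{corstable}, the value $a_j$ is attained, say in $Y_k$, at a multicharge where $g_1,\dots,g_j$ are very large. There $Y_i$ has rank $n_i$ and first hole $h=u_i-r_i+1$. Put $x=u_k+a_j\in Y_k$ and $T=\lfloor(u_i-u_k)/e\rfloor$. Apply Corollary \ref{corpaths}(c) to $x$ and $Y_i-e,\dots,Y_i-Te$. We obtain $T$ beads of $Y_i$ at mutual distances at least $e$, the $t$-th being at least $x+te$.

Now $x<h$ and $x+Te-h\geq a_j+r_i-e$. So at least $(a_j+r_i)/e-1$ of these beads lie to the right of $h$. By Lemma \ref{lemsize}, their number is at most $2\sqrt{n_i/e}+2$.
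\end{proof}

\begin{theorem}\label{thupper}
For every vertex $b$ of rank $n$ and every chamber $\K$,
\[
\card\CC_\K(b)\leq\Bigl(2\sqrt{\frac{n}{e(\ell-1)}}+\ell+4\Bigr)^{\ell-1}.
\]
Hence $\card\CC(b)$ is at most $\ell!\,\nu(\Lambda)$ times this quantity.
\end{theorem}

\begin{proof}
Suppose that for some $j$ we have
\begin{equation}\label{free}
u_{j+1}+e+a_j<H,\qquad\text{where } H=\min_{i\leq j}(u_i-r_i).
\end{equation}
Then $g_j>e$. We claim that lowering $g_j$ by $e$ does not change the label.

First lower $u_{j+1},\dots,u_\ell$ by a large multiple of $e$. Then $Y_1,\dots,Y_j$ are given by the first $j-1$ stages. By (C2), a crossing creates no hole to the left of the first hole of the medium. So, by induction on the stages, all their holes exceed $H$. Now raise $Y_{j+1},\dots,Y_\ell$ together, $e$ at a time, until $Y_{j+1}$ has charge $u_{j+1}+e$. By (\ref{free}), their beads stay below $H$ and every crossing is trivial. This proves the claim.

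Thus every label occurs at a multicharge where (\ref{free}) fails for all $j$. Put
\[
M_i=\ell e+\max\{a_j+r_k\mid i\leq k\leq j\leq d\}.
\]
This sequence is weakly decreasing, and $M_i\leq2\sqrt{en_i}+(\ell+4)e$ by Lemma \ref{lemar}. The gap vectors $g$ of the chamber lie in one coset of $e\Z^d$, so the cubes $g+[0,e)^d$ are disjoint. When (\ref{free}) fails for all $j$, this cube lies in $\Omega(M)$. Hence $\card\CC_\K(b)\leq e^{-d}V(M_1,\dots,M_d)$.

Since $\sum n_i\leq n$, the triangle inequality gives $(\sum M_i^2/d)^{1/2}\leq2\sqrt{en/d}+(\ell+4)e$. We conclude by Lemma \ref{lemvolume}.
\end{proof}

\section{Optimality of the bound}

We construct vertices whose Kleshchev label is close to $(\mu,\dots,\mu,\emptyset)$, for a large $e$-core $\mu$. We thin out some short zones in each copy of $\mu$, and isolate a few beads at the right end of the next component. During a sweep, one of these beads is always inside a zone, where it is almost always forced to move.

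\subsection{Three lemmas on sweeps}

In this subsection $e\geq1$ is allowed, and the medium is arbitrary.

\begin{lemma}\label{lemsplit}
Cut $X$ into groups $G_1,\dots,G_p$, listed from right to left. Let $G_1$ perform the whole sweep, then let $G_2$ perform it in the resulting medium, and so on. Suppose that the groups stay \emph{separated}: for all $i$ and $t$, the group $G_{i+1}$ after its $t$-th crossing lies strictly to the left of $G_i$ before its $t$-th crossing. Then the sweep of $X$ is the union of these sweeps and gives the same final medium.
\end{lemma}

\begin{proof}
A crossing $G\mapsto G'$ involves only the positions in $[\min G,\max G']$. So for $i<i'$ and $t\geq t'$, the $t$-th crossing of $G_i$ commutes with the $t'$-th crossing of $G_{i'}$. We may therefore perform the crossings in order of increasing $t$. For fixed $t$ they involve disjoint intervals, and together form the crossing of the union.
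\end{proof}

\begin{lemma}\label{lemfollow}
Let a finite set $G$ perform a sweep, and then let a single bead $x$ perform it in the resulting medium. Let $D\geq1$.
\begin{enumerate}
\item[(a)] If initially $x\leq\min G-De$, then the sweep of $x$ is possible, $x$ stays separated from $G$, and $x\leq\min G-De$ at all times.
\item[(b)] If $G=\{x'\}$ and initially $x'-De<x\leq x'-e$, then $x$ is always strictly to the right of the position that $x'$ had $D$ periods earlier.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t$ and $p'_t$ be the values of $\min G$ before and after its $t$-th crossing. That crossing leaves a bead at $p_t$ in the medium. The later crossings of $G$ with the same abacus take place further to the right.

(a) The first $D$ periods are trivial, so $x\leq p_1$ before its crossing number $1+Dj$. Suppose $x\leq p_t$ before its crossing number $t+Dj$. The bead $p_t$ is still present, since $x$ has removed from this abacus only beads to the left of its current position. So $x\leq p_t$ after the crossing, and $x\leq p_{t+1}$ before the next one. The assertions follow because $p_{t+Dj}\geq p_t+De$.

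(b) Here the $t$-th crossing of $G$ leaves no bead in $(p_t,p'_t]$. So if $x>p_t$ before its crossing number $t+Dj$, then $x>p'_t$ after it. We conclude by the same induction.
\end{proof}

\begin{lemma}\label{lemfront}
Consider a sweep with $T$ shifts, where initially $X\subset\Z_{\leq\beta}\subset Z$ with $Z=Y_1\cap\dots\cap Y_j$. Suppose that the integer $y$ satisfies
\[
y-\card\{\text{holes of }Z\text{ that are}\leq y\}\geq\beta+Te .
\]
Then the sweep is possible, and $X\subset\Z_{\leq y}$ at its end.
\end{lemma}

\begin{proof}
Form a list of $J=(T+1)j$ abaci. Its $t$-th part, for $0\leq t\leq T$, consists of the initial abaci $Y_c-te$ in the order of crossing. Let $X-Te,\dots,X-e,X$ cross the whole list one after another, without shifts. The copy $X-ke$ crosses the parts $t<k$ trivially. By induction, in the part $t\geq k$ it performs the crossings that $X$ performs after $t-k$ shifts, translated by $-te$. So it suffices to show that each copy can cross the list while staying $\leq y'=y-Te$.

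Discard all beads $\leq\alpha$, for a very negative $\alpha$. A \emph{path} is a weakly increasing sequence of beads $\leq y'$, one in each column of the list. We claim that the list always has $\beta-\alpha$ disjoint paths.

Number the beads of $Z$ increasingly as $\zeta_a$, with $\zeta_a=a$ for $a\leq\beta$. The hypothesis says that $\zeta_{\beta+Te}\leq y$. For each $a\in(\alpha,\beta]$, take the bead $\zeta_{a+te}-te$ throughout the $t$-th part. This proves the claim for the initial list.

Suppose that the claim holds for a list $\mathbf Y$, and let $G\subset(\alpha,\beta]$. The $i$-th smallest starting point of a path is at least $\alpha+i$. So by (C1), $G$ crosses the list and stays $\leq y'$. Let $\mathbf Y'$ and $G'$ be the results, and delete all letters $>y'$. The words $G\mathbf Y$ and $\mathbf Y'G'$ are Knuth equivalent. Their common shape $\rho$ contains the shapes of $\mathbf Y$ and of $\mathbf Y'$. Both of these have $|\rho|-\card G$ boxes and at most $J$ columns.

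The trajectories of the beads of $G$ are disjoint weakly increasing subwords of $G\mathbf Y$ of length $J+1$. By Greene's theorem, column $J+1$ of $\rho$ has at least $\card G$ boxes. Hence $\mathbf Y$ and $\mathbf Y'$ have the same shape, namely $\rho$ without that column. By Greene's theorem again, the claim holds for $\mathbf Y'$.
\end{proof}

\subsection{A family of Kleshchev multipartitions}

Fix a type $\kappa$ and $0<\varepsilon<1/2$. Choose positive numbers $\eta_\ell,\eta_{\ell-1},\dots,\eta_1$ in this order, each sufficiently small in terms of $\varepsilon$ and the previous ones. Put $\eta_0=0$. Then take $n$ large and set
\[
L=(1-\varepsilon)\sqrt{en/d},\qquad k_c=\lfloor(1-c\eta_\ell)L/e\rfloor,\qquad L_c=ek_c\qquad(1\leq c\leq\ell).
\]
The constants in $O(\cdot)$ depend only on $e$ and $\ell$. A quantity is \emph{$j$-negligible} if it is at most $C(\eta_{j-1}L+1)$, where $C$ depends only on $e$, $\ell$ and $\eta_j$. By our choices, the $j$-negligible quantities below are smaller than $\eta_j^3L$.

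For $c\geq2$ put $R_c=e\lfloor\eta_{c-1}^3L\rfloor$ and $q_c=2\lceil\eta_{c-1}^{-2}\rceil$. The \emph{probes} of index $c$ are the beads at $L_c-iR_c$, for $0\leq i\leq q_c$. Note that $3\eta_{c-1}L\leq q_cR_c=O(\eta_{c-1}L)$.

Let $\theta\in W$ be the translation which adds $e$ on runner $0$, subtracts $e$ on runner $1$ and fixes the other runners. The core $\theta^{k_c}(\Z_{\leq0})$ has first hole $1-L_c$, last bead $L_c$ and rank at most $L^2/e+L$. For $c\leq d$, we obtain an abacus $E_c$ from this core by deleting beads as follows.

\begin{enumerate}
\item Put $\Delta=\eta_c^2L$. For each $z\in\eta_cL\,\Z$ with $|z|\leq(1-\varepsilon/2)L$, delete all beads in the \emph{window} $[z-\Delta,z+2\Delta]$, except the multiples of $2e$ in the \emph{zone} $[z,z+\Delta]$.
\item If $c\geq2$, delete the beads lying strictly between consecutive probes.
\item Delete fewer than $e$ further beads in one zone, so that the charge is congruent to $\kappa_c$.
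\end{enumerate}

In all, $O(\eta_cL)$ beads are deleted, and each deletion changes the rank by $O(L)$. Let $E_\ell$ consist of $\Z_{\leq\beta_0}$ and the probes of index $\ell$, where $\beta_0\in[0,e)$ is chosen to make the charge congruent to $\kappa_\ell$. The total rank is at most $(1-\varepsilon)^2n+O(\eta_dL^2)<n$. Finally, move the last bead of $E_1$ to the right until the total rank is $n$. All the $E_c$ are $e$-regular.

\begin{proposition}
The multipartition $E_1\otimes\dots\otimes E_\ell$ is Kleshchev.
\end{proposition}

\begin{proof}
Let $c\leq d$. The runners of the core of $E_c$ end within $O(\eta_cL)$ of those of $\theta^{k_c}(\Z_{\leq0})$. By (L3), $\phi(E_c)\geq w$ with $w=\theta^{k_c}v$ and $v$ of length $O(\eta_cL)$. By (L1), it suffices to prove $w\geq\iota(E_{c+1})$.

Suppose first $c<d$. Let $\sigma_iw'<w'$ and $X\subset P=w'(\Z_{\leq0})$. We claim that $\widetilde e_i^{\max}X\subset\sigma_iP$. For $x\equiv i$, the condition $x\in P$ implies $x+1\in P$. This settles the beads of $\widetilde e_i^{\max}X$ on runner $i$. If a bead stays at $x+1$, then $X$ has a bead $x'\geq x$ on runner $i$. As $P$ is a core, $x\in P$, and so $x+1\in\sigma_iP$. This proves the claim.

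Applying the operators $\widetilde e_i^{\max}$ along a reduced word of $\theta^{k_{c+1}}$ therefore sends $E_{c+1}$ into $\Z_{\leq0}$. The first part of the result is $O(\eta_dL)$. In a nonempty $e$-regular partition, the last run of consecutive beads has fewer than $e$ beads, so the $R$ given by its first bead is uncancelled. Hence applying $\widetilde e_i^{\max}$ for $i=1,\dots,2e$ lowers the first part. By (L2), $\iota(E_{c+1})$ is the product of a subword of a reduced word of $\theta^{k_{c+1}}$ followed by a word of length $O(\eta_dL)$.

Now $k_c-k_{c+1}=\eta_\ell L/e+O(1)$ is much larger than $\eta_dL$. So every hyperplane separating the fundamental alcove from its image under $\theta^{k_{c+1}}$ also separates it from its image under $w$. Thus the lengths add in $w=\theta^{k_{c+1}}\cdot\theta^{k_c-k_{c+1}}v$. Every reduced word of length greater than $e(e-1)/2$ involves all generators. Hence a reduced word of the second factor contains our word of length $O(\eta_dL)$ as a subword. This gives $w\geq\iota(E_{c+1})$.

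Suppose now $c=d$, and let $a=L_\ell+O(q_\ell)$ be the first part of $E_\ell$. The operators $\widetilde e_{-1}^{\max},\widetilde e_{-2}^{\max},\dots,\widetilde e_{-a}^{\max}$ move the probes leftwards together and empty the partition. So $\iota(E_\ell)$ is the product of a subword of $\sigma_{-1}\sigma_{-2}\cdots\sigma_{-a}$. The permutation $w$ moves some integer to the right by at least $L_d-O(\eta_dL)\geq a+e$. Following this integer, we find $\sigma_{-1}\sigma_{-2}\cdots\sigma_{-a}$ as a subword of any reduced word of $w$.
\end{proof}

Let $b$ be the vertex with this Kleshchev label.

\subsection{Computation of the labels}

Fix any chamber of type $\kappa$. Take multiples $z_1,\dots,z_\ell$ of $e$ with
\begin{equation}\label{range}
\varepsilon L\leq z_j-z_{j+1}\leq(2-\varepsilon)L\qquad(1\leq j\leq d),
\end{equation}
and let $u_c$ be the charge of $E_c+z_c$. We compute the label of $b$ by stages. The zones of $Y_c$ are those of $E_c$, translated by $z_c$. We shall see that no sweeping bead reaches $z_1+L_1$, so we ignore the last bead of $Y_1$ in the computation.

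A \emph{$0$-defect} of $Y_c$ is a hole $\leq z_c+L_c$ on runner $0$. A \emph{left defect} is a hole $\leq z_c$ which is not on runner $1$. An interval is \emph{regular} for stage $j$ if the following holds inside it: $Y_1,\dots,Y_{j-1}$ contain all multiples of $e$, and $Y_j$ coincides with $2e\Z$ or with $e+2e\Z$. A position is \emph{regular} if the interval of radius $10e(q_{j+1}+3)$ around it is regular at the beginning of stage $j$.

\begin{proposition}\label{propstage}
Let $1\leq j\leq d$. At the beginning of stage $j$:
\begin{enumerate}
\item[(a)] for $c\leq j$, the holes of $Y_c$ are $>z_c-L_c$ and its beads on runner $1$ are $\leq z_c-L_c$;
\item[(b)] the medium has $O(\eta_jL)$ defects of each kind;
\item[(c)] the number of nonregular positions in the zones of $Y_j$ is $j$-negligible.
\end{enumerate}
During stage $j$, the probes of $Y_{j+1}$ move as if they performed the sweep one after another, from right to left. Their displacements are $O(\eta_jL)$. In particular, this stage changes no position of the medium beyond $z_{j+1}+L$.
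\end{proposition}

\begin{proof}
Assertions (a), (b) and (c) are clear for $j=1$. We assume them for $j$, and cut $X=Y_{j+1}$ into groups. If $j<d$, consider the beads of $E_{j+1}$ which are negative and lie outside the windows. The windows divide them into $O(1/\eta_{j+1})$ groups, called \emph{blocks}. If $j=d$, the only block comes from $\Z_{\leq\beta_0}$. Every other bead forms a group by itself. These single beads start on runner $0$, at distance at least $e$ from the group on their right.

We let the groups sweep from right to left. We check inductively that they stay separated and remain $\leq z_{j+1}+L$, so that Lemma \ref{lemsplit} applies.

\smallskip
\noindent\emph{Runner $1$.} Leave aside the block of the case $j=d$. By (a) and (\ref{range}), the beads of $X$ on runner $1$ stay to the left of all holes of the medium, so they are never displaced. A bead that is displaced lands to the right of a hole of the crossed abacus, hence not on runner $1$. So runner $1$ takes no part in the crossings. By (C2), property (a) persists and the number of left defects of the medium does not increase.

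\smallskip
\noindent\emph{Blocks, for $j<d$.} Erase runner $1$ and renumber the other positions consecutively. We obtain a sweep with $e-1$ in place of $e$. Up to $z_j$, every remaining hole of the medium is a left defect. By Lemma \ref{lemfront}, the last bead of a block has displacement $O(\eta_jL)$. This is less than the length $\eta_{j+1}^2L$ of the empty interval in front of it, so the block stays separated.

Initially a block occupies all positions of runner $0$ in its range. Hence it gains $O(\eta_jL)$ beads on runner $0$. Single beads gain none. By (C2), the number of $0$-defects of the medium increases by the total gain. It is therefore $O(\eta_jL)$ before the first block sweeps, and it is always $(j+1)$-negligible between two groups.

\smallskip
\noindent\emph{Single beads.} A single bead jumps over a position of runner $0$ only at a $0$-defect, and it meets each one at most once. So its sweep is possible, and its displacement is at most $e$ times one plus the number of $0$-defects. This is $(j+1)$-negligible. It is $O(\eta_jL)$ for the beads to the right of all blocks, in particular for the probes. Separation follows from Lemma \ref{lemfollow}(a).

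\smallskip
\noindent\emph{The block, for $j=d$.} Normalize $z_d=0$ and put $g=-z_\ell$. We apply Lemma \ref{lemfront}, with all runners, to the medium left by the probes. Here $\beta+Te=\beta_0-g$. Take $y=\lfloor L-g-\varepsilon L/2\rfloor$, and let $h$ be the number of holes of $Z$ up to $y$. Apart from $O(\eta_dL)$ defects, these holes lie on runner $1$ beyond $-L$, or are positive and off runner $0$. If $y\geq0$, then
\[
y-h\geq\frac{y-L}{e}-O(\eta_dL)\geq-g+\frac{\varepsilon L}{4}-O(\eta_dL),
\]
because $e\geq2$ and $g\geq\varepsilon L$. If $y<0$, then
\[
y-h\geq y-\frac{L}{2}-O(\eta_dL)\geq-g+\frac L4-O(\eta_dL).
\]
So the block ends $\leq y$, and the displacement of its last bead is at most $(1-\varepsilon/2)L$. Its initial distance from the probes is $L-O(\eta_\ell L)$, so it stays separated.

\smallskip
\noindent\emph{Induction step.} Let $j<d$. Property (a) for $j+1$ follows from the discussion of runner $1$ and from (C2). We have seen that $Y_1,\dots,Y_j$ end with a $(j+1)$-negligible number of defects.

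On runner $0$, the net loss of $X$ is at most the initial number $O(\eta_jL)$ of $0$-defects of the medium. At most $O(\eta_jL)$ beads of $X$ end beyond $z_{j+1}+L_{j+1}$. The beads to the left of the central window end to the left of $z_{j+1}$. Since $E_{j+1}+z_{j+1}$ has $O(\eta_{j+1}L)$ defects, (b) holds for $j+1$.

Finally, compare the net loss of $X$ on runner $0$ with the gain of the blocks. We see that a $(j+1)$-negligible number of single beads end off runner $0$. The beads of a zone stay at distances at least $2e$, by Lemma \ref{lemfollow}(a). Their displacements are $(j+1)$-negligible, hence so is the total excess of these distances over $2e$. No other bead enters the zone, because of the empty part of the window. The number of zones and $q_{j+2}$ are bounded in terms of $\eta_{j+1}$. This proves (c) for $j+1$.
\end{proof}

\begin{proposition}\label{propprobes}
Fix $z_1,\dots,z_j$ and let $z_{j+1}$ vary subject to (\ref{range}). The total displacement of the probes of $Y_{j+1}$ in stage $j$ takes at least $(2-3\varepsilon)L/e$ values.
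\end{proposition}

\begin{proof}
These sweeps are initial parts of the longest one. Consecutive values of $z_{j+1}$ differ by one period, and there are $(2-2\varepsilon)L/e+O(1)$ such periods. It suffices to show that some probe is displaced in all but a $j$-negligible number of them.

Follow a single bead through a regular interval. It cannot jump over a multiple of $e$ when crossing $Y_1,\dots,Y_{j-1}$. So it lands on a bead of $Y_j$ within $6e$ of the left end. From then on it lies on runner $0$ and crosses $Y_1,\dots,Y_{j-1}$ trivially. Exactly one shift separates two crossings of $Y_j$. So at each crossing of $Y_j$ it jumps by $e$, and moves one bead of $Y_j$ to the left by $e$. After its passage, the interval shortened by $10e$ at each end is again regular.

By Lemma \ref{lemfollow}(a), the probes stay at distances at least $R_{j+1}$, which tends to infinity with $n$. When a probe comes near a regular position, the earlier probes have therefore passed the whole regular interval around it. There are at most $q_{j+1}$ of them, so a regular interval of radius $30e$ remains. We deduce two facts.
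\begin{enumerate}
\item[(i)] A probe that begins a period at a regular position is displaced during that period.
\item[(ii)] In one period, a probe passes at most $10e$ regular positions.
\end{enumerate}

Consider the beginning of one of our periods. By (\ref{range}) and Proposition \ref{propstage}, all probes lie within $(1-3\varepsilon/4)L$ of $z_j$. The extreme probes are at distance at least $3\eta_jL$, so some zone of $Y_j$ lies between them. Suppose that it contains no probe. Then it lies between two consecutive probes $x<x'$. By Lemma \ref{lemfollow}(b), $x'$ has traversed the zone in at most $R_{j+1}/e+1\leq\eta_j^3L+1$ periods. But the zone has at least $\eta_j^2L/2$ regular positions. This contradicts (ii), since $\eta_j$ is small.

So each period begins with a probe in a zone. A given probe begins at most one period at a given position. The result follows from (i) and Proposition \ref{propstage}(c), as $q_{j+1}$ depends only on $\eta_j$.
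\end{proof}

\subsection{The largest isomorphism classes}

\begin{theorem}\label{thmain}
Fix $e,\ell\geq2$ and a dominant weight $\Lambda$ of level $\ell$. Put
\[
A(n)=\Bigl(\frac{4n}{e(\ell-1)}\Bigr)^{(\ell-1)/2}.
\]
Let $b$ range over the vertices of rank $n$ in $B(\Lambda)$, and let $n\to\infty$. For every chamber $\K$,
\[
\max_b\ \card\CC_\K(b)=(1+o(1))\,A(n).
\]
Moreover
\[
(1-o(1))\,\ell!\,A(n)\ \leq\ \max_b\ \card\CC(b)\ \leq\ (1+o(1))\,\ell!\,\nu(\Lambda)\,A(n).
\]
In particular, $\max_b\card\CC(b)\sim\ell!\,A(n)$ when $\Lambda=\ell\Lambda_i$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{thupper}. For the lower bounds, take the vertex $b$ constructed above for the type $\kappa$ of $\K$.

By Proposition \ref{propstage}, the stages after stage $j$ change no position of $Y_{j+1}$ beyond $z_{j+1}+(1-\varepsilon)L$. So they do not affect its probes. The total displacement of these probes can thus be read from the final label: up to a constant, it is the sum of the first $q_{j+1}+1$ parts of $Y_{j+1}$. Choose $z_2,\dots,z_\ell$ successively and apply Proposition \ref{propprobes} each time. We obtain at least
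\[
\bigl((2-3\varepsilon)L/e\bigr)^d=(1-3\varepsilon/2)^d(1-\varepsilon)^dA(n)
\]
distinct labels in each of the $\ell!$ chambers of type $\kappa$.

In all these labels, the first part of $Y_1$ is at least $L_1$, and that of $Y_c$ is $L_c+O(\eta_dL)$ for $c\geq2$. These numbers decrease strictly with $c$. So the label determines $\pi$, and the $\ell!$ families are disjoint. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\noindent\textbf{Remark:} When $\Lambda$ is not a multiple of a fundamental weight, the vertex we construct depends on the type $\kappa$. We have not proved that one vertex can be asymptotically optimal for all types at once. For these weights the exponent, and the constant in each chamber, are exact. The constant for the whole class is determined only up to the factor $\nu(\Lambda)$.

\end{document}
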